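\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\dv}{div}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{A calibration approach to almost minimizers\\ of a fractional two-phase problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the theorems of Allen and Smit Vega Garcia on almost minimizers of the fractional Alt-Caffarelli-Friedman functional: optimal regularity, separation of the phases, and regularity of flat free boundaries. For the last and principal theorem, an explicit calibration turns the energy into a quadratic excess, whose decay follows from two elementary comparisons. No viscosity solutions, partial Harnack inequality, or results on minimizers are needed. For the gauge $\kappa r^\alpha$ we obtain free boundaries of class $C^{1,\alpha/2}$.
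\end{abstract}
\maketitle

\section{Introduction}

\subsection{The Fractional Alt-Caffarelli-Friedman Functional}
Fix $0<s<1$, $a=1-2s$ and $\lambda^\pm>0$. We write $X=(x,y)\in\R^n\times\R$ and $x=(x',x_n)$, and identify $\R^n$ with the thin space $\{y=0\}$. The solid ball centered at $(x_0,0)$ is $B_r(x_0)$, its upper half is $B_r^+(x_0)$, and its thin part is $\B_r(x_0)$. The center is omitted when it is the origin. We consider
\[
J(u,\Omega)=D(u,\Omega)+\int_{\Omega\cap\{y=0\}}\big(\lambda^+\chi_{\{u>0\}}+\lambda^-\chi_{\{u<0\}}\big)\,d\mathcal H^n,
\qquad D(u,\Omega)=\int_\Omega|y|^a|\nabla u|^2,
\]
on the Sobolev space $H^1(a,\Omega)$ with weight $|y|^a$. A function is $a$-harmonic ($a$-subharmonic) if $\dv(|y|^a\nabla u)=0$ ($\ge0$) weakly.

By the extension of \cite{CS}, $J$ is the fractional counterpart of the energies in \cite{AC,ACF}. The study of its one-phase minimizers began in \cite{CRS}. Flat free boundaries were shown to be $C^{1,\gamma}$ in \cite{DR} for $s=1/2$ and in \cite{DSS} for all $s$; see \cite{RW} for more general kernels. Separation of the two phases of a minimizer is due to \cite{AP} for $s=1/2$ and to \cite{A} in general.

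\subsection{Almost Minimizers}
De Silva and Savin \cite{DS} extended the one-phase theory with $s=1/2$ to almost minimizers. Allen and Smit Vega Garcia \cite{AS} treated two phases and all $s$, in the following class.

\begin{definition}
Let $u\in H^1(a,B_1)$ be even in $y$ and $a$-harmonic in $B_1^+$. It is an \emph{almost minimizer} in $B_1$, with constant $\kappa>0$ and exponent $\alpha\in(0,1]$, if
\[
J(u,B_r(x_0))\le(1+\kappa r^\alpha)J(v,B_r(x_0))
\]
whenever $B_r(x_0)\Subset B_1$ and $v\in u+H^1_0(a,B_r(x_0))$. Its free boundaries are $F^\pm(u)=\B_1\cap\partial\{\pm u(\cdot,0)>0\}$, and $F(u)=F^+(u)\cup F^-(u)$.
\end{definition}

The model solution is $U(X)=U(x_n,y)$, where, for $(t,y)=(\rho\cos\theta,\rho\sin\theta)$,
\[
U(t,y)=\big(\rho^{1/2}\cos(\theta/2)\big)^{2s}=\Big(\frac{\rho+t}{2}\Big)^s .
\]
It is $a$-harmonic in $\{y>0\}$. As in \cite{AS}, when discussing flatness we normalize $\lambda^+$ so that $U$ itself is a minimizer; this amounts to multiplying $u$ by a constant. Proposition \ref{p:cal} identifies the value as
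\begin{equation}\label{e:lambda}
\lambda^+=8s^2\int_0^\infty\frac{w^{2s-1}}{1+4w^2}\,dw=\frac{4^{1-s}\pi s^2}{\sin\pi s}.
\end{equation}
Constants are called universal if they depend only on the fixed data $n,s,\alpha,\lambda^\pm$.

\subsection{Main Results}
We reprove the three main results of \cite{AS}.

\begin{theorem*}[Optimal regularity, see Theorem \ref{t:opt}]
Almost minimizers in $B_1$ belong to $C^{0,s}_{\rm loc}(B_1)$.
\end{theorem*}

\begin{theorem*}[Separation, see Theorem \ref{t:sep}]
Every almost minimizer satisfies $F^+(u)\cap F^-(u)=\emptyset$.
\end{theorem*}

\begin{theorem*}[Flatness implies $C^{1,\alpha/2}$, see Theorem \ref{t:reg}]
Assume \eqref{e:lambda}. There is a universal $\tau_0>0$ such that, if $u$ is an almost minimizer in $B_1$ with $\kappa\le\tau_0$ and $|u-U|\le\tau_0$ in $B_1$, then $F(u)$ is a $C^{1,\alpha/2}$ graph in $\B_{1/2}$.
\end{theorem*}

In \cite{AS} the last theorem has an unspecified exponent and assumes a bound on $\|u\|_{C^{0,s}}$. Its proof, like that in \cite{DS}, requires a family of curved barriers, a quantitative comparison principle for almost minimizers, a partial Harnack inequality for a multivalued hodograph transform, and the viscosity theory of the linearized problem from \cite{DR,DSS}.

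We replace these by one identity. If $u>0$ in $B_1^+$, write $u(X)=U(\xi(X),y)$; the function $\xi$ is single-valued whether or not $u$ is monotone. Then, for each unit vector $\nu\in\R^n$,
\[
J(u,B_1)=2\int_{B_1^+}y^aU_t(\xi,y)^2\,|\nabla\xi-\nu|^2+\text{terms depending only on }u|_{\partial B_1}.
\]
The area term has disappeared, and $u$ almost minimizes its own excess. One competitor gives a Caccioppoli inequality, and a second gives the linearized equation together with its boundary condition. Separation of variables reduces that equation to classical harmonic and subharmonic functions.

Several ideas are borrowed. The identity is an instance of Weierstrass' theory of extremal fields; see \cite{CEF} for that theory in the fractional setting. The decay scheme is that of De Giorgi and Allard \cite{All}. Our rescaling of a thin tube recalls \cite{L}, and excluding concentration along an axis is a theme of \cite{Si}. Measuring $u$ by horizontal shifts of $U$, and the weighted linear problem with its reduction to a Neumann problem for functions independent of $\theta$, go back to \cite{DR,DSS}. The proof of optimal regularity is the usual iteration, as in \cite{AS}, and is included for completeness. For separation we follow the plan of \cite{A}, a Weiss formula and a spectral obstruction, but apply it directly to almost minimizers.

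\subsection{Outline of the Paper}
Sections \ref{S:opt}, \ref{S:nondeg} and \ref{S:sep} treat optimal regularity, nondegeneracy and separation. Section \ref{S:cal} contains the calibration and the estimates that accompany it. We prove decay of the excess in Section \ref{S:comp} and iterate it in Section \ref{S:reg}.

\section{Optimal regularity}\label{S:opt}

Besides textbook material, we use only the following linear facts.
\begin{itemize}
\item[(L1)] $H^1(a,B_1)$ embeds compactly in $L^2(B_1,|y|^a)$, and the trace map into $L^2(\B_1)$ is bounded. Moreover $a$-harmonic functions are continuous, and an $a$-subharmonic $f\ge0$ in $B_1$ satisfies $\sup_{B_R}f\le C_R\|f\|_{L^2(B_1,|y|^a)}$ for $R<1$ \cite{FKS}.
\item[(L2)] If $v$ is even in $y$ and $a$-harmonic in $B_1$, then $D(v,B_r)\le r^{n+1+a}D(v,B_1)$ for $r<1$ \cite[Lemma 3.1]{JP}.
\end{itemize}

\begin{lemma}\label{l:bdry}
Let $f\in H^1(a,B_1^+)$ be $a$-subharmonic in $B_1^+$, with $f\le0$ on $\B_1$. For $R<1$ we have $f\le C_R\|f^+\|_{L^2(B_1^+,y^a)}\,y^{2s}$ in $B_R^+$.
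\end{lemma}

\begin{proof}
Extended by zero to $\{y<0\}$, $f^+$ is $a$-subharmonic in $B_1$, so (L1) bounds it in $B_{(1+R)/2}$. For $x_0\in\B_R$, the function $|x-x_0|^2+y^{2s}+\frac n{1+a}(y^{2s}-y^2)$ is $a$-harmonic and at least $|X-(x_0,0)|^2$ when $0<y<1$. Compare $f$ with a multiple of it in $B^+_{(1-R)/2}(x_0)$, and evaluate at $x=x_0$.
\end{proof}

Put $u_{x_0,r}(X)=r^{-s}u((x_0,0)+rX)$ and $u_r=u_{0,r}$, so that $J(u_{x_0,r},B_1)=r^{-n}J(u,B_r(x_0))$.

\begin{definition}
$\A(M,\sigma)$ is the class of even $u\in H^1(a,B_1)$, $a$-harmonic in $B_1^+$, such that $[u]_{C^{0,s}(B_1)}\le M$ and
\[
J(u,B_r(x_0))\le Mr^n,\qquad J(u,B_r(x_0))\le J(v,B_r(x_0))+\sigma r^{n+\alpha}
\]
for all $B_r(x_0)\subset B_1$ and $v\in u+H_0^1(a,B_r(x_0))$.
\end{definition}

If $u\in\A(M,\sigma)$ and $B_r(x_0)\subset B_1$, then $u_{x_0,r}\in\A(M,\sigma r^\alpha)$.

\begin{theorem}\label{t:opt}
Let $u$ be an almost minimizer in $B_1$ and $0<R<1$. Then $u_R\in\A(M,M\kappa)$, where $M$ depends only on $R$, on upper bounds for $\kappa$ and $J(u,B_1)$, and on the data. If $\kappa\le1$ and $|u|\le2$, then $M$ depends only on $R$ and the data.
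\end{theorem}

\begin{proof}
Let $R'=(1+R)/2$, $x_0\in\B_{R'}$ and $r<1-R'$. The $a$-harmonic replacement $v$ of $u$ in $B=B_r(x_0)$ satisfies
\[
D(u-v,B)=D(u,B)-D(v,B)\le\kappa r^\alpha D(u,B)+Cr^n .
\]
By (L2), the quantity $d(r)=r^{-n}D(u,B_r(x_0))$ obeys
\[
d(qr)\le2\big(q^{1+a}+q^{-n}\kappa r^\alpha\big)d(r)+Cq^{-n}\qquad(0<q<1).
\]
Take $q^{1+a}=1/8$. For small $r$ we get $d(qr)\le d(r)/2+C$, so $d$ is bounded. Hence $J(u,B_r(x_0))\le Cr^n$, and the additive form of almost minimality follows.

The interior gradient estimate in the ball of radius $y/2$ about $X$ now gives $|\nabla u(X)|^2\le Cy^{-n-1-a}y^n$, that is, $|\nabla u|\le Cy^{s-1}$ in $B_{R'}^+$. Join two points of $B_R^+$ at a small distance $l$ by moving up by $l$, across, and down. Integration along this path bounds $[u]_{C^{0,s}(B_R)}$.

Finally let $\kappa\le1$, $|u|\le2$ and $r<t<1$. Comparison with $(1-\zeta)u$, where $\zeta$ is a cut-off between $B_r$ and $B_t$, gives $J(u,B_t)\le4\big(J(u,B_t)-J(u,B_r)\big)+C(t-r)^{-2}$. Thus $J(u,B_r)\le\frac34J(u,B_t)+C(t-r)^{-2}$, and the standard iteration \cite[Lemma 6.1]{G} yields $J(u,B_r)\le C(1-r)^{-2}$. Now apply the first part to $u_{R'}$.
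\end{proof}

\section{Nondegeneracy}\label{S:nondeg}

We will repeatedly use that, for $0\le\zeta\le1$, convexity of the square gives
\begin{equation}\label{e:convex}
|(1-\zeta^2)P-2f\zeta\nabla\zeta|^2\le(1-\zeta^2)|P|^2+4f^2|\nabla\zeta|^2
\end{equation}
for any vector $P$ and number $f$. When $f$ is a function and $P=\nabla f$, the left side is $|\nabla((1-\zeta^2)f)|^2$.

\begin{lemma}\label{l:small}
Let $I(u)=\int_{B_1}|y|^a(u^+)^2$. There is a universal $\delta>0$ such that $u\in\A(M,\delta)$ and $I(u)\le\delta$ imply $u(0)\le0$.
\end{lemma}

\begin{proof}
It suffices to find $q,\delta$ such that the hypotheses imply $I(u_q)\le\delta$. Indeed, then $I(u_{q^j})\le\delta$ for all $j$, whereas $u(0)>0$ would force $I(u_r)\to\infty$ as $r\to0$.

Let $\zeta$ be a cut-off between $B_{1/2}$ and $B_1$. The competitor $(1-\zeta^2)u^+-u^-$ and \eqref{e:convex} give
\[
D(u^+,B_{1/2})+\lambda^+|\{u>0\}\cap\B_{1/2}|\le C\delta .
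\]
Fix $q<1/4$ and suppose the implication fails for $u_k$ with $\delta_k\to0$. A subsequence of $u_k^+/\sqrt{\delta_k}$ converges weakly in $H^1(a,B_{1/2})$, and strongly in $L^2(B_{1/2},|y|^a)$, to some $f\geq 0$ with $I(f_q)\ge1$. This $f$ is $a$-subharmonic in $B_{1/2}^+$. Its trace is zero, because the traces of $u_k^+/\sqrt{\delta_k}$ are bounded in $L^2$ and vanish outside sets of measure $O(\delta_k)$. Lemma \ref{l:bdry} gives $f\le C|y|^{2s}$ in $B_{1/4}$, so $I(f_q)\le Cq^{2s}$. This is a contradiction if $q$ is small and universal.
\end{proof}

\begin{theorem}\label{t:nondeg}
There is a universal $c_0>0$ such that, if $u\in\A(M,c_0)$, $B_r(x_0)\subset B_1$ and $x_0\in\overline{\{\pm u(\cdot,0)>0\}}$, then $\sup_{B_r(x_0)}(\pm u)\ge c_0r^s$.
\end{theorem}

\begin{proof}
Choose $x_1\in\B_{r/2}(x_0)$ with $u(x_1,0)>0$. Lemma \ref{l:small} gives $I(u_{x_1,r/2})>\delta$. For the negative phase, exchange $\lambda^+$ and $\lambda^-$ and consider $-u$.
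\end{proof}

\section{Separation of the free boundaries}\label{S:sep}

\begin{lemma}\label{l:steklov}
If $g\in H^1(a,B_1)$ is even and $\int_{\partial B_1}|y|^ag=0$, then $\int_{\partial B_1}|y|^ag^2\le D(g,B_1)$.
\end{lemma}

\begin{proof}
We may replace $g$ by its $a$-harmonic replacement. Its weighted spherical means are then constant, so $g(0)=0$. Hence $H(r)=r^{-n-a}\int_{\partial B_r}|y|^ag^2$ tends to $0$ with $r$. By (L2), $H'(r)=2r^{-n-a}D(g,B_r)\le2rD(g,B_1)$. Integrate over $(0,1)$.
\end{proof}

\begin{theorem}\label{t:sep}
If $u$ is an almost minimizer in $B_1$, then $F^+(u)\cap F^-(u)=\emptyset$.
\end{theorem}

\begin{proof}
Otherwise, after translating and rescaling, $u\in\A(M,c_0)$ and $0\in F^+(u)\cap F^-(u)$. Since $u(0)=0$, the Weiss energy
\[
W(r)=J(u_r,B_1)-s\int_{\partial B_1}|y|^au_r^2
\]
is bounded. Following \cite{W}, let $z_r$ be the $s$-homogeneous extension of $u_r|_{\partial B_1}$. In polar coordinates, for a.e.\ $r$,
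\begin{align*}
r\frac{d}{dr}J(u_r,B_1)&=n\big(J(z_r,B_1)-J(u_r,B_1)\big)+\int_{\partial B_1}|y|^a\big((X\cdot\nabla u_r)^2-s^2u_r^2\big),\\
r\frac{d}{dr}\int_{\partial B_1}|y|^au_r^2&=2\int_{\partial B_1}|y|^au_r\,(X\cdot\nabla u_r-su_r).
\end{align*}
As $z_r$ is a competitor for $u_r$, we obtain
\[
rW'(r)\ge-nc_0r^\alpha+\int_{\partial B_1}|y|^a(X\cdot\nabla u_r-su_r)^2 .
\]
Thus $|y|^a|X|^{-n-2}(X\cdot\nabla u-su)^2$ is integrable in $B_1$, and so $\int_{B_1}|y|^a(X\cdot\nabla u_r-su_r)^2\to0$ as $r\to0$. Along a sequence, $u_r$ therefore converges uniformly, and weakly in $H^1(a,B_1)$, to an $s$-homogeneous function $u_0$. By Theorem \ref{t:nondeg}, neither $u_0^+$ nor $u_0^-$ vanishes identically.

Let $\eta\in C_c^\infty(B_1)$ be radial with $0\le\eta\le1$, and let $0<t<1$. Multiplying one phase $f=u_r^\pm$ by $1-t\eta$ does not change the area terms, so
\[
2t\int|y|^a\big(\eta|\nabla f|^2+f\nabla f\cdot\nabla\eta\big)\le C_\eta t^2+c_0r^\alpha .
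\]
Let $r\to0$, using lower semicontinuity for the first term, then $t\to0$, and then $\eta\uparrow\chi_{B_1}$. By homogeneity,
\[
D(u_0^\pm,B_1)\le s\int_{\partial B_1}|y|^a(u_0^\pm)^2 .
\]
Choose $c>0$ so that $g=u_0^+-cu_0^-$ has weighted mean zero on $\partial B_1$. Then $D(g,B_1)\le s\int_{\partial B_1}|y|^ag^2$ and $g\not\equiv0$. Since $s<1$, this contradicts Lemma \ref{l:steklov}.
\end{proof}

\section{Calibration and comparison}\label{S:cal}

From now on we assume \eqref{e:lambda}. For $y>0$ we have $U_t=sU/\rho$, and $U(\cdot,y)$ is an increasing bijection from $\R$ to $(0,\infty)$. The weight $A=y^aU_t^2$ is homogeneous of degree $-1$, and
\begin{equation}\label{e:A}
A(t,y)=\frac{m(\theta)}{\rho},\qquad m(\theta)=\frac{s^2}{4^s}(\sin\theta)^{1-2s}(1+\cos\theta)^{2s},\qquad|\partial_t\log A|\le\frac4\rho .
\end{equation}
Call $u\in H^1(a,B_1)$ \emph{admissible} if it is even, and smooth and positive in $B_1^+$. For such $u$ define a function $\xi$ and a measure $\mu$ on $B_1^+$, and the \emph{excess} in a unit direction $\nu\in\R^n\times\{0\}$, by
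\[
u=U(\xi,y),\qquad d\mu=A(\xi,y)\,dX,\qquad E(u,\nu,r)=r^{-n}\int_{B_r^+}|\nabla\xi-\nu|^2\,d\mu .
\]
Note that $E(u,\nu,r)=E(u_r,\nu,1)$. We write $Z=(x_n,y)$ and $\nabla=(\nabla',\nabla_Z)$.

\begin{proposition}[Calibration]\label{p:cal}
If $u$ is admissible, then
\begin{equation}\label{e:mass}
\mu(B_1^+)+E(u,\nu,1)\le C\big(1+D(u,B_1)\big).
\end{equation}
If $v$ is admissible and $v=u$ near $\partial B_1$, then
\[
J(u,B_1)-J(v,B_1)=2E(u,\nu,1)-2E(v,\nu,1).
\]
In particular, if $u\in\A(M,\sigma)$, then
\begin{equation}\label{e:min}
E(u,\nu,1)\le E(v,\nu,1)+\sigma .
\end{equation}
\end{proposition}

\begin{proof}
For $y,z>0$, let $p(y,z)$ be the value of $(U_t,U_y)$ at the point $(t,y)$ where $U=z$. With $w=z^{1/s}/y$, this point has $t=y(w-\frac1{4w})$ and $\rho=y(w+\frac1{4w})$, so
\[
p(y,z)=\frac{2sz}{y(1+4w^2)}\,(2w,1).
\]
Define
\[
G(y,z)=2s^2\int_0^{w}\frac{\tau^{2s-1}}{1+4\tau^2}\,(2\tau,1)\,d\tau .
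\]
Differentiation and \eqref{e:lambda} give
\[
\partial_zG=y^ap,\qquad\partial_yG_2=-\tfrac12y^a|p|^2,\qquad0<G_2<\lambda^+/4 .
\]
Put $p_\nu=p_1\nu+p_2e_{n+1}$ and $G_\nu=G_1\nu+G_2e_{n+1}$, evaluated at $(y,u(X))$. Since $\nabla u-p_\nu=U_t(\xi,y)(\nabla\xi-\nu)$,
\begin{equation}\label{e:null}
y^a|\nabla u|^2-A(\xi,y)|\nabla\xi-\nu|^2=2y^ap_\nu\cdot\nabla u-y^a|p|^2=2\dv\big(G_\nu(y,u)\big).
\end{equation}

Along vertical segments,
\[
\frac d{dy}G_2(y,u)=y^ap_2u_y-\tfrac12y^a|p|^2\le y^au_y^2-\tfrac14y^a|p|^2 .
\]
As $G_2$ is bounded, $\int_{B_1^+}y^a|p|^2\le C(1+D(u,B_1))$. This proves \eqref{e:mass}, because $A(\xi,y)=y^ap_1^2$.

For a.e.\ $x$ the integral $\int_0^yt^au_y(x,t)^2dt$ tends to $0$ with $y$, so Cauchy--Schwarz gives $u(x,y)-u(x,0)=o(y^s)$. Thus $u^{1/s}/y$ tends to $\infty$ if $u(x,0)>0$, and to $0$ if $u(x,0)=0$. In other words,
\[
G_2(y,u(x,y))\to\tfrac14\lambda^+\chi_{\{u(\cdot,0)>0\}}(x)\qquad\text{as }y\to0,
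\]
and the same holds for $v$. Subtract \eqref{e:null} for $v$ from \eqref{e:null} for $u$, integrate over $B_1\cap\{y>\eps\}$, and let $\eps\to0$. By dominated convergence the right side tends to $-\frac12\lambda^+\big(|\{u>0\}\cap\B_1|-|\{v>0\}\cap\B_1|\big)$. Doubling, to account for the lower half ball, gives the identity.
\end{proof}

To exploit \eqref{e:min} we would like to cut off $\xi-x_n$. Away from the edge $\{Z=0\}$ this hardly changes the weight. Near the edge it may change it greatly, so there we use a dilation, under which the weight transforms exactly.

\begin{proposition}[Caccioppoli inequality]\label{p:cacc}
For each $\delta>0$ there are $\eps,C_\delta>0$ with the following property. Let $u\in\A(M,\sigma)$ be admissible, and let $\ell(x)=x\cdot\nu+c$ with $|\nu|=1$, $|c|\le\eps$ and $|\xi-\ell|\le\eps$ in $B_1^+$. Then
\[
E(u,\nu,1/4)\le\delta E(u,\nu,1)+C_\delta\int_{B_1^+}(\xi-\ell)^2\,d\mu+C\sigma .
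\]
\end{proposition}

\begin{proof}
It is enough to take $\delta<1/6$ and prove the inequality with $C\delta$ in place of $\delta$. Choose coordinates in which $\ell=x_n$; this displaces the center of the balls by at most $\eps$. Let $\phi=\xi-x_n$.

\emph{Step 1: cutting off.} Let $\eta$ be an even cut-off supported in $\{|x'|\le\frac34,\ \frac\delta2\le|Z|\le\frac12\}$ and equal to $1$ on $\{|x'|\le\frac12,\ \delta\le|Z|\le\frac13\}$. Put
\[
\phi_1=(1-\eta^2)\phi,\qquad u_1=U(x_n+\phi_1,y),\qquad d\mu_1=A(x_n+\phi_1,y)\,dX .
\]
If $\eps$ is small in terms of $\delta$, then \eqref{e:A} and \eqref{e:convex} give
\begin{equation}\label{e:step1}
d\mu_1\le(1+\delta)\,d\mu,\qquad|\nabla\phi_1|^2\le(1-\eta^2)|\nabla\phi|^2+C_\delta\phi^2 .
\end{equation}
The function $|\nabla U|^2=s^2U^{2-1/s}/\rho$ also has logarithmic $t$-derivative $O(1/\rho)$, so it changes by a bounded factor when $\phi$ is replaced by $\phi_1$. Hence $u_1$ has finite energy and is admissible.

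\emph{Step 2: shrinking the tube.} Let $T=\{|x'|<\frac12,\ |Z|<\delta,\ y>0\}$. Take a cut-off $\zeta(x')$ compactly supported in $\{|x'|<\frac12\}$, with $0\le\zeta^2\le\frac12$ and $\zeta^2=\frac12$ for $|x'|\le\frac13$. With $\gamma=1-\zeta^2$, set
\[
\phi_2(x',Z)=\gamma\,\phi_1(x',Z/\gamma)\ \text{ in }T,\qquad\phi_2=\phi_1\ \text{ outside }T .
\]
The two definitions match smoothly, since $\phi_1=0$ for $|x'|\le\frac12$ and $\delta\le|Z|\le\frac13$. The function $u_2=U(x_n+\phi_2,y)$ equals $\gamma^su_1(x',Z/\gamma)$ in $T$, so it is admissible. Changing variables and using the homogeneity of $A$, and then \eqref{e:convex}, we find
\begin{align*}
\int_TA(x_n+\phi_2,y)|\nabla\phi_2|^2
&=\int_T\gamma\Big(|\nabla_Z\phi_1|^2+\big|\gamma\nabla'\phi_1+(\phi_1-Z\cdot\nabla_Z\phi_1)\nabla'\gamma\big|^2\Big)d\mu_1\\
&\le\int_T\big((\gamma+C\delta^2)|\nabla\phi_1|^2+C\phi_1^2\big)\,d\mu_1 .
\end{align*}
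Together with \eqref{e:step1}, this gives
\[
E(u_2,\nu,1)\le\int_{B_1^+}(\omega+C\delta)|\nabla\phi|^2\,d\mu+C_\delta\int_{B_1^+}\phi^2\,d\mu,
\]
where $\omega=\gamma(1-\eta^2)$ in $T$ and $\omega=1-\eta^2$ elsewhere. Now $\omega\le1$ everywhere and $\omega\le\frac12$ in $B_{1/4}^+$. The conclusion follows from \eqref{e:min} with $v=u_2$.
\end{proof}

The next inequality will exclude concentration at the edge. Let $T_\delta=\{|x'|<\frac14,\ |Z|<\delta,\ y>0\}$.

\begin{lemma}[Hardy inequality]\label{l:hardy}
Let $u$ be admissible, and suppose $\phi=\xi-x_n$ satisfies $|\phi|\le\delta\le1/8$ in $B_{1/2}^+$. For every $f\in C^1(B_1^+)$,
\[
\int_{T_\delta}f^2\,d\mu\le C\int_{T_{2\delta}\setminus T_\delta}f^2\,d\mu+C\int_{T_{2\delta}}\big(\delta^2|\nabla f|^2+f^2|\nabla\phi|^2\big)\,d\mu .
\]
\end{lemma}

\begin{proof}
The planar field $V(t,y)=A(t,y)\,(t,y)$ satisfies $\dv V=A$ by homogeneity, and $|\partial_tV|\le5A$ by \eqref{e:A}. Evaluating at $(\xi,y)$, we have in $T_{2\delta}$
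\[
\dv_Z\big(V(\xi,y)\big)=A+\partial_tV\cdot\nabla_Z\phi,\qquad|V|\le3\delta A .
\]
Let $g=\chi f$, where $\chi(Z)$ is a cut-off between $\{|Z|\le\delta\}$ and $\{|Z|<2\delta\}$. The flux of $g^2V(\xi,y)$ out of $T_{2\delta}\cap\{y>\eps\}$ is $-\int_{\{y=\eps\}}g^2Ay\le0$. So, integrating over that set,
\[
\int g^2\,d\mu\le\int\big(6\delta|g||\nabla g|+5g^2|\nabla\phi|\big)\,d\mu .
\]
Apply Young's inequality, absorb, and let $\eps\to0$.
\end{proof}

Both estimates assume that $\xi-x_n$ is uniformly small. As in \cite[Section 3.1]{DS}, this follows from closeness to $U$.

\begin{lemma}\label{l:trap}
Given $\eps,R\in(0,1)$, there is $\tau>0$ such that $u\in\A(M,\tau)$ and $|u-U|\le\tau$ in $B_1$ imply
\[
U(x_n-\eps,y)\le u\le U(x_n+\eps,y)\quad\text{in }B_R .
\]
Equivalently, $u>0$ and $|\xi-x_n|\le\eps$ in $B_R^+$.
\end{lemma}

\begin{proof}
Let $R'=(1+R)/2$. Since $u\ge-\tau$, Theorem \ref{t:nondeg} gives $u\ge0$ on $\B_{R'}$ for small $\tau$. Suppose $u>0$ at a point of $\B_{R'}\cap\{x_n\le-\eps/2\}$. As $U\le(y^2/4|x_n|)^s$ for $x_n<0$, the same theorem gives $c_0r^s\le\tau+(r^2/\eps)^s$ for all $r\le\min\{\eps/4,1-R'\}$. This is false if first $r$ and then $\tau$ is small. So $u=0$ on $\B_{R'}\cap\{x_n\le-\eps/2\}$. These two facts and $|u-U|\le\tau$ give the asserted inequalities on $\B_{R'}$, if $\tau$ is small.

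Next, $U_t\ge cy^{2s}$ for $\rho\le2$. Hence the functions
\[
u-U(x_n+\eps,y)+c\eps y^{2s}\qquad\text{and}\qquad U(x_n-\eps,y)-u+c\eps y^{2s}
\]
are at most $\tau$ in $B_1^+$. They are $a$-harmonic there, and nonpositive on $\B_{R'}$. By Lemma \ref{l:bdry} they are at most $C_R\tau y^{2s}$ in $B_R^+$. Take $C_R\tau\le c\eps$.
\end{proof}

\section{Compactness}\label{S:comp}

Let $\A_0(M,\sigma)$ consist of the nonnegative $u\in\A(M,\sigma)$ with $0\in F(u)$. They are admissible by the strong maximum principle. In this section constants may also depend on $M$.

\begin{lemma}\label{l:flat}
Given $\eps>0$, there is $\delta>0$ such that $u\in\A_0(M,\delta)$ and $E(u,\nu,1)\le\delta$ imply $|\xi-x\cdot\nu|\le\eps$ in $B_{1/2}^+$.
\end{lemma}

\begin{proof}
Take $\nu=e_n$ and a sequence of counterexamples $u_k$ with $\delta_k\to0$. A subsequence converges uniformly in $B_1$, and smoothly inside $B_1^+$, to some $u\ge0$. We have $u(0)=0$ and, by Theorem \ref{t:nondeg}, $\sup_{B_r}u\ge c_0r^s$ for all $r\le1$. So $u>0$ in $B_1^+$, and $\nabla\xi=e_n$ by Fatou's lemma. Thus $u=U(x_n+c,y)$. The value at the origin excludes $c>0$, and the growth there excludes $c<0$. Hence $u_k\to U$ uniformly, and Lemma \ref{l:trap} gives a contradiction.
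\end{proof}

We turn to the linearized problem. Use polar coordinates $Z=(\rho\cos\theta,\rho\sin\theta)$. Let $Q_r\subset\R^n$ be the ball of radius $r$ in the variables $(x',\rho)$, and $Q_r^+=Q_r\cap\{\rho>0\}$. Then $B_r^+=Q_r^+\times(0,\pi)$, and by \eqref{e:A} the measure associated with $U$ is a product:
\[
d\mu_0:=A(x_n,y)\,dX=m(\theta)\,d\theta\,d\rho\,dx' .
\]

\begin{lemma}\label{l:lin}
Let $h\in H^1_{\rm loc}(B_1^+)$ satisfy $\int_{B_1^+}(h^2+|\nabla h|^2)\,d\mu_0\le1$ and
\begin{equation}\label{e:lin}
\int_{B_1^+}\nabla h\cdot\nabla\eta\,d\mu_0=0\qquad\text{for all }\eta\in C_c^\infty(B_1)\text{ even in }y .
\end{equation}
Then there are $c\in\R$ and $b\in\R^{n-1}$, with $|c|+|b|\le C$, such that
\[
\int_{B_r^+}(h-c-b\cdot x')^2\,d\mu_0\le Cr^{n+7/2}\qquad\text{for }r\le1/2 .
\]
\end{lemma}

\begin{proof}
In the variable $t=\cos\theta$, the measure $m\,d\theta$ is a multiple of $(1-t)^{-s}(1+t)^sdt$. The corresponding normalized Jacobi polynomials \cite[Chapter IV]{Sz} give an orthonormal basis $P_j$, $j\geq0$, of $L^2(m\,d\theta)$. Each $P_j$ is a polynomial of degree $j$ in $\cos\theta$, and
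\[
-\partial_\theta(m\,\partial_\theta P_j)=j(j+1)\,mP_j .
\]
Let $g_j(x',\rho)=\int_0^\pi hP_jm\,d\theta\in H^1(Q_1^+)$. For a.e.\ $(x',\rho)$,
\[
\int_0^\pi h_\theta\,\partial_\theta P_j\,m\,d\theta=j(j+1)g_j .
\]
There are no boundary terms, since $|\partial_\theta P_j|\le C_j\sin\theta$ and $hm$ is integrable. In particular $g_j/\rho\in L^2(Q_1^+)$ for $j\ge1$, so these $g_j$ have zero trace on $\{\rho=0\}$.

Test \eqref{e:lin} with $\psi(x',\rho)$, where $\psi\in C_c^\infty(Q_1)$ is even in $\rho$; this is a smooth function of $X$. We find that the even extension of $g_0$ is harmonic in $Q_1$. So $g_0P_0=c+b\cdot x'+O(|X|^2)$ in $Q_{1/2}$, with universal bounds.

Testing with $\psi P_j$, where $\psi\in C_c^\infty(Q_1^+)$, gives $\Delta g_j=j(j+1)\rho^{-2}g_j$ in $Q_1^+$. Therefore $g=(g_1^2+\dots+g_N^2)^{1/2}$ satisfies
\[
\Delta g\ge2\rho^{-2}g\qquad\text{in }\{g>0\}.
\]
Extended by zero to $\{\rho<0\}$, $g$ is subharmonic with $L^2$ norm at most $1$, so $g\le C$ in $Q_{3/4}$. The function $\beta=|x'|^2+3n\rho^{7/4}$ satisfies $\Delta\beta\le2\rho^{-2}\beta$ and $\beta\ge|X|^2$ in $Q_1^+$. For a large universal $C$, then, $(g-C\beta)^+$ is subharmonic in $Q_{1/2}^+$ with zero trace, and so it vanishes. Thus $g\le C|X|^{7/4}$ in $Q_{1/2}^+$, independently of $N$. Parseval's identity finishes the proof.
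\end{proof}

\begin{proposition}[Decay of the excess]\label{p:decay}
There are $q\in(0,1)$ and $\eps_0,C_0>0$ such that, if $u\in\A_0(M,\sigma)$ and $E(u,\nu,1)+\sigma\le\eps_0$, then for some unit vector $\tilde\nu\in\R^n$
\[
E(u,\tilde\nu,q)\le\frac q2\,E(u,\nu,1)+C_0\sigma .
\]
\end{proposition}

\begin{proof}
The number $q$ is fixed at the end; no constant below depends on it. Suppose the statement fails for $u_k\in\A_0(M,\sigma_k)$ with $\eps_0=1/k$, $C_0=k$ and $\nu=e_n$. Put $E_k=E(u_k,e_n,1)$. The choice $\tilde\nu=e_n$ shows that $q^{-n}E_k>k\sigma_k$, so $E_k>0$ and $\sigma_k/E_k\to0$. By Lemma \ref{l:flat}, $\phi_k=\xi_k-x_n\to0$ uniformly in $B_{1/2}^+$. Let $c_k$ be the mean of $\phi_k$ on the ball of radius $1/16$ about $(0,1/4)$, and set
\[
h_k=\frac{\phi_k-c_k}{\sqrt{E_k}},\qquad\text{so that}\qquad\int_{B_1^+}|\nabla h_k|^2\,d\mu_k=1 .
\]

\emph{Step 1: convergence.} Fix a small $\delta>0$. On $\Omega_\delta=B_{1/2}^+\cap\{\rho>\delta\}$ we have $d\mu_k/d\mu_0\to1$ uniformly, by \eqref{e:A}. In the coordinates $(x',\rho,\theta)$, the set $\Omega_\delta$ is the product of a convex set and $(0,\pi)$, and the coordinate gradient is bounded by the Euclidean one. Away from $\theta=0,\pi$ the Poincar\'e, trace and Rellich theorems apply to $h_k$. Near these endpoints we use
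\[
f(\theta)^2\le2f(\pi/2)^2+2\,\Big|\int_{\pi/2}^\theta\frac1m\Big|\int_0^\pi f_\theta^2\,m .
\]
Both $m$ and $m(\theta)\big|\int_{\pi/2}^\theta m^{-1}\big|$ are integrable, since $m$ is comparable to $\theta^{1-2s}(\pi-\theta)^{1+2s}$. So the integral of $h_k^2$ near the endpoints is uniformly small. Along a subsequence we obtain $h_k\to h$ strongly and $\nabla h_k\to\nabla h$ weakly in $L^2(\Omega_\delta,\mu_0)$, for every $\delta$. Moreover $\int_{B_{1/2}^+}|\nabla h|^2d\mu_0\le1$, and the same inequalities with $\delta=0$ give $\int_{B_{1/2}^+}h^2d\mu_0\le C$.

Apply Lemma \ref{l:hardy} with $f=1$ and with $f=h_k$. Since $h_k^2|\nabla\phi_k|^2=(\phi_k-c_k)^2|\nabla h_k|^2$, we get
\[
\limsup_{k\to\infty}\int_{T_\delta}(1+h_k^2)\,d\mu_k\le C\delta^2+C\int_{T_{2\delta}}(1+h^2)\,d\mu_0,
\]
which tends to $0$ with $\delta$. Consequently, for $r\le1/4$ and any smooth $\psi$ on $\R^{n+1}$,
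\begin{equation}\label{e:conv}
\int_{B_r^+}(h_k-\psi)^2d\mu_k\to\int_{B_r^+}(h-\psi)^2d\mu_0,\qquad
\int_{B_r^+}\nabla h_k\cdot\nabla\psi\,d\mu_k\to\int_{B_r^+}\nabla h\cdot\nabla\psi\,d\mu_0 .
\end{equation}

\emph{Step 2: the equation.} Let $\eta\in C_c^\infty(B_{1/4})$ be even, and for small $t$ let $\Phi(X)=X+t\eta(X)e_n$. Since $\Phi$ preserves $y$, the competitor $v=u_k\circ\Phi$ corresponds to $\xi_k\circ\Phi$, and
\[
\nabla(\xi_k\circ\Phi)-e_n=(\nabla\phi_k)\circ\Phi+t\big(1+(\partial_n\phi_k)\circ\Phi\big)\nabla\eta .
\]
Change variables. The Jacobian is $1+O(t)$, $(\nabla\eta)\circ\Phi^{-1}=\nabla\eta+O(t)$, and $\mu_k(B_1^+)\le C$ by \eqref{e:mass}. So \eqref{e:min} gives
\[
-\sigma_k\le E(v,e_n,1)-E_k\le2t\int\nabla\phi_k\cdot\nabla\eta\,d\mu_k+C_\eta\big(|t|E_k+t^2\big).
\]
Take $t=\beta\sqrt{E_k}$, divide by $E_k$, and use \eqref{e:conv}. We obtain $0\le2\beta\int\nabla h\cdot\nabla\eta\,d\mu_0+C_\eta\beta^2$ for every $\beta\in\R$. Thus $h$ solves \eqref{e:lin} in $B_{1/4}$.

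\emph{Step 3: tilting.} Let $c,b$ be given by Lemma \ref{l:lin}, rescaled to $B_{1/4}$. Let $\nu_k$ be the unit vector in the direction $(\sqrt{E_k}\,b,1)$, and $\ell_k=x\cdot\nu_k+c_k+\sqrt{E_k}\,c$. Then
\[
\xi_k-\ell_k=\sqrt{E_k}\,(h_k-c-b\cdot x')+O(E_k).
\]
Also $\ell_k(0)\to0$, and $\xi_k-\ell_k\to0$ uniformly in $B_{1/2}^+$. Define
\[
L_j=\limsup_{k\to\infty}\frac{E(u_k,\nu_k,4^{-j})}{E_k}.
\]
By \eqref{e:mass}, $L_2\le C$. For fixed $r=4^{-j}$, $j\ge2$, and large $k$, Proposition \ref{p:cacc} with $\delta=1/16$ applies to $(u_k)_r$ and $\ell_k(r\,\cdot)/r$. With \eqref{e:conv} and Lemma \ref{l:lin}, it gives
\[
L_{j+1}\le\frac{L_j}{16}+Cr^{-n-2}\int_{B_r^+}(h-c-b\cdot x')^2d\mu_0\le\frac{L_j}{16}+C\,8^{-j}.
\]
Hence $L_j\le C_18^{-j}$, with $C_1$ depending only on $M$ and the data. Choose $q=4^{-j}$ with $j\geq2$ so large that $C_18^{-j}<q/2$. Then $\tilde\nu=\nu_k$ satisfies the conclusion for large $k$, a contradiction.
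\end{proof}

\section{Free Boundary Regularity}\label{S:reg}

\begin{theorem}\label{t:reg}
Assume \eqref{e:lambda}. There is a universal $\tau_0>0$ with the following property. If $u$ is an almost minimizer in $B_1$ with $\kappa\le\tau_0$ and $|u-U|\le\tau_0$ in $B_1$, then $u\ge0$ in $B_{1/2}$ and
\[
F(u)\cap\B_{1/2}=\{x_n=g(x')\}\cap\B_{1/2},
\]
where $g\in C^{1,\alpha/2}$ has universally bounded norm.
\end{theorem}

\begin{proof}
We choose small universal constants in the order $\eps_1,\delta,\eps,\tau_0$. By Theorem \ref{t:opt}, $u_{7/8}\in\A(M,M\tau_0)$ with $M$ universal. By Lemma \ref{l:trap},
\[
U(x_n-\eps,y)\le u\le U(x_n+\eps,y)\quad\text{in }B_{3/4}.
\]
So $u\ge0$ there, the set $\Gamma=F(u)\cap\B_{5/8}$ lies in $\{|x_n|\le\eps\}$, and $\Gamma$ meets each line parallel to $e_n$ with $|x'|\le9/16$. For $x_0\in\Gamma$ write
\[
e(x_0,\nu,r)=E(u_{x_0,r},\nu,1)=r^{-n}\int_{B_r^+(x_0)}|\nabla\xi-\nu|^2\,d\mu .
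\]
Apply Proposition \ref{p:cacc} and \eqref{e:mass} to $u_{x_0,1/8}$. With $r_0=1/32$, this gives
\[
e(x_0,e_n,r_0)\le C\delta+C_\delta\eps^2+C\tau_0\le\eps_1 .
\]
Let $r_j=q^jr_0$, so that $u_{x_0,r_j}\in\A_0(M,M\tau_0q^{j\alpha})$. We may assume $2\eps_1\le\eps_0$ and $(1+C_0)M\tau_0\le q\eps_1/2$. Since $q\le q^\alpha$, Proposition \ref{p:decay} and induction produce unit vectors $\nu_0=e_n,\nu_1,\nu_2,\dots$ with
\[
e(x_0,\nu_j,r_j)\le\eps_1q^{j\alpha}.
\]

By Lemma \ref{l:flat}, $|\xi|\le r_j$ in $B^+_{r_j/2}(x_0)$, so $A(\xi,y)\ge c/r_j$ in the part of this set where $y\ge r_j/4$. Together with \eqref{e:mass}, this shows that $cr^n\le\mu(B_r^+(x_0))\le Cr^n$ for $r\le r_0$. Hence, for any unit vectors $\nu,\tilde\nu$,
\begin{equation}\label{e:tilt}
|\nu-\tilde\nu|^2\le C\big(e(x_0,\nu,r)+e(x_0,\tilde\nu,r)\big).
\end{equation}
It follows that $|\nu_{j+1}-\nu_j|^2\le C\eps_1q^{j\alpha}$. The limit $\nu(x_0)$ of the $\nu_j$ satisfies
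\begin{equation}\label{e:rate}
|\nu(x_0)-e_n|^2\le C\eps_1,\qquad e(x_0,\nu(x_0),r)\le C\eps_1r^\alpha\quad(r\le r_0).
\end{equation}

Now let $x_0,x_1\in\Gamma$ with $r=|x_1-x_0|\le r_0/4$. As $B_r(x_0)\subset B_{2r}(x_1)$, \eqref{e:tilt} and \eqref{e:rate} give
\[
|\nu(x_1)-\nu(x_0)|\le Cr^{\alpha/2}.
\]
Lemma \ref{l:flat}, applied to $u_{x_0,4r}$, traps $u$ in $B_{2r}(x_0)$ between two nearby translates of the model solution with normal $\nu(x_0)$. This yields
\[
|(x_1-x_0)\cdot\nu(x_0)|\le\omega(r)\,r,
\]
where $\omega(r)\to0$ as $r\to0$, and $\omega\le1/8$ if $\eps_1$ is small. By \eqref{e:rate} we may therefore assume $|(x_1-x_0)\cdot e_n|\le|x_1-x_0|/4$. The same inequality holds when $|x_1-x_0|>r_0/4$, because $\Gamma\subset\{|x_n|\le\eps\}$. So over $\{|x'|\le9/16\}$ the set $\Gamma$ is the graph of a Lipschitz function $g$. The last two displays show that this graph is differentiable at each point, with normal $\nu$, and that $\nabla g\in C^{0,\alpha/2}$.
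\end{proof}

\begin{thebibliography}{99}
\bibitem{All} W.~K. Allard, \emph{On the first variation of a varifold}, Ann. of Math. 95 (1972), 417--491.
\bibitem{A} M. Allen, \emph{Separation of a lower dimensional free boundary in a two-phase problem}, Math. Res. Lett. 19 (2012), 1055--1074.
\bibitem{AP} M. Allen and A. Petrosyan, \emph{A two-phase problem with a lower-dimensional free boundary}, Interfaces Free Bound. 14 (2012), 307--342.
\bibitem{AS} M. Allen and M. Smit Vega Garcia, \emph{Two-phase almost minimizers for a fractional free boundary problem}, arXiv:2308.06357.
\bibitem{AC} H.~W. Alt and L.~A. Caffarelli, \emph{Existence and regularity for a minimum problem with free boundary}, J. Reine Angew. Math. 325 (1981), 105--144.
\bibitem{ACF} H.~W. Alt, L.~A. Caffarelli and A. Friedman, \emph{Variational problems with two phases and their free boundaries}, Trans. Amer. Math. Soc. 282 (1984), 431--461.
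\bibitem{CEF} X. Cabr\'e, I.~U. Erneta and J.-C. Felipe-Navarro, \emph{A Weierstrass extremal field theory for the fractional Laplacian}, arXiv:2211.16536.
\bibitem{CRS} L.~A. Caffarelli, J.-M. Roquejoffre and Y. Sire, \emph{Variational problems with free boundaries for the fractional Laplacian}, J. Eur. Math. Soc. 12 (2010), 1151--1179.
\bibitem{CS} L.~A. Caffarelli and L. Silvestre, \emph{An extension problem related to the fractional Laplacian}, Comm. Partial Differential Equations 32 (2007), 1245--1260.
\bibitem{DR} D. De Silva and J.-M. Roquejoffre, \emph{Regularity in a one-phase free boundary problem for the fractional Laplacian}, arXiv:1102.3086.
\bibitem{DS} D. De Silva and O. Savin, \emph{Thin one-phase almost minimizers}, arXiv:1812.03094.
\bibitem{DSS} D. De Silva, O. Savin and Y. Sire, \emph{A one-phase problem for the fractional Laplacian: regularity of flat free boundaries}, arXiv:1401.6443.
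\bibitem{FKS} E.~B. Fabes, C.~E. Kenig and R.~P. Serapioni, \emph{The local regularity of solutions of degenerate elliptic equations}, Comm. Partial Differential Equations 7 (1982), 77--116.
\bibitem{G} E. Giusti, \emph{Direct Methods in the Calculus of Variations}, World Scientific, 2003.
\bibitem{JP} S. Jeon and A. Petrosyan, \emph{Almost minimizers for certain fractional variational problems}, St. Petersburg Math. J. 32 (2021); arXiv:1905.11961.
\bibitem{L} S. Luckhaus, \emph{Partial H\"older continuity for minima of certain energies among maps into a Riemannian manifold}, Indiana Univ. Math. J. 37 (1988), 349--367.
\bibitem{RW} X. Ros-Oton and M. Weidner, \emph{Improvement of flatness for nonlocal free boundary problems}, arXiv:2404.15975.
\bibitem{Si} L. Simon, \emph{Cylindrical tangent cones and the singular set of minimal submanifolds}, J. Differential Geom. 38 (1993), 585--652.
\bibitem{Sz} G. Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed., Amer. Math. Soc., 1975.
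\bibitem{W} G.~S. Weiss, \emph{Partial regularity for a minimum problem with free boundary}, J. Geom. Anal. 9 (1999), 317--326.
\end{thebibliography}

\end{document}
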